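\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\loc{\mathrm{loc}}
\def\Diff{\mathrm{Diff}}
\def\diag{\mathrm{diag}}

\begin{document}

\title[Robust heterodimensional tangencies on robust cycles]
{Every cycle with a heterodimensional tangency yields robust tangencies on robust cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any $C^r$ diffeomorphism with a heterodimensional tangency on a cycle between two saddles is $C^r$ approximated by diffeomorphisms having a $C^2$-robust heterodimensional tangency on a $C^1$-robust cycle with the same pair of indices. Nothing is assumed about the dimension, the indices, the multipliers or the homoclinic classes of the saddles. The type of the robust tangency can be prescribed.
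\end{abstract}
\maketitle

\section{Introduction}

Newhouse \cite{N79} proved that robust homoclinic tangencies occur near every surface diffeomorphism with a homoclinic tangency, and the same is true in all dimensions \cite{GTS93,PV94,R95}. The aim of this paper is to prove the corresponding statement for heterodimensional tangencies. We first recall the terminology.

Let $M$ be a closed smooth manifold of dimension $d\ge3$. A \emph{basic set} is a transitive, locally maximal, compact hyperbolic set, and its \emph{index} is the rank of its unstable bundle. The invariant manifolds of a periodic saddle are understood to be those of its orbit. Its multipliers are ordered so that $|\lambda_1|\ge\dots\ge|\lambda_d|$.

Basic sets $\Gamma$, $\Lambda$ of indices $p<q$ form a \emph{heterodimensional cycle} of \emph{coindex} $q-p$ if
$$W^u(\Gamma)\cap W^s(\Lambda)\neq\emptyset,\qquad W^u(\Lambda)\cap W^s(\Gamma)\neq\emptyset .$$
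A point of the second intersection is a \emph{heterodimensional tangency} if the two leaves through it are not transverse. It is \emph{non-degenerate} if their tangent spaces span a hyperplane and the difference of their second fundamental forms, taken normally to that hyperplane, is non-degenerate on the $(q-p+1)$-dimensional common tangent space. The signature of this form, up to sign, is the \emph{type} of the tangency. The type is \emph{elliptic} if the form is definite.

The earlier results closest to ours are the following.

\begin{description}
\item[Robust tangencies by perturbation] Kiriki and Soma \cite[Theorem A]{KS12} obtained $C^2$-robust elliptic tangencies near a cycle between saddles $P$, $Q$ of indices $1$, $d-1$. They assume that both saddles lie in nontrivial basic sets, that the central multipliers are real, that $P$ is sectionally dissipative, and that the cycle contains an elliptic tangency. To place the robust tangency on a robust cycle, they also assume that a blender is present.
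\item[Examples] Barrientos and Raibekas \cite{BR17} constructed $C^2$-robust heterodimensional tangencies of large codimension. Barrientos and P\'erez \cite{BP20} constructed $C^1$-robust ones, which do not lie on cycles, and asked about obtaining robust non-transverse cycles from cycles between saddles.
\item[Robust cycles by perturbation] Cycles of coindex one yield robust cycles by $C^1$ perturbations \cite{BD08} and by $C^r$ perturbations \cite{LT24}. Robust cycles of coindex one with robust \emph{homoclinic} tangencies arise from certain three-dimensional non-transverse cycles \cite{DP23} and from certain homoclinic tangencies \cite{LLST}. A class of cycles of coindex two is treated by $C^1$ perturbations in \cite{BDKLP}.
\end{description}

These results leave the following question.

\begin{question}
Does every heterodimensional tangency on a cycle give rise, by $C^r$ small perturbations, to a robust heterodimensional tangency on a robust cycle with the same indices?
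\end{question}

The answer is affirmative. A subscript $g$ denotes the continuation for $g$.

\begin{maintheorem}\label{A}
Let $f\in\Diff^r(M)$, $1\le r\le\infty$, have saddles $P$, $Q$ of indices $p<q$. Suppose that $W^u(P)\cap W^s(Q)\ne\emptyset$ and that $W^u(Q)$ and $W^s(P)$ have a non-transverse intersection. Then every $C^r$ neighborhood of $f$ contains a $C^\infty$ diffeomorphism $g_0$ with nontrivial basic sets $\Gamma$, $\Lambda$ of indices $p$, $q$ such that
\begin{enumerate}[\rm(1)]
\item $\Gamma_g$ and $\Lambda_g$ form a heterodimensional cycle for every $g$ which is $C^1$ close to $g_0$;
\item $W^u(\Lambda_g)$ and $W^s(\Gamma_g)$ have a non-degenerate heterodimensional tangency for every $g$ which is $C^2$ close to $g_0$.
\end{enumerate}
The type of the tangency in {\rm(2)} can be chosen in advance. In particular it can be elliptic.
\end{maintheorem}

We deduce Theorem \ref{A} from a result on homoclinic orbits. Call a saddle \emph{simple} if its multipliers are simple and two of them have equal moduli only when they are complex conjugate. Let $O$ be a saddle of index at least $j$. For $Y\in W^s(O)$, let $E^j_Y$ be the space of vectors whose forward growth rate per period of $O$ is strictly less than $|\lambda_j(O)|$. For any saddle $O'$, a point $Y\in W^u(O')\cap W^s(O)$ is a \emph{$j$-tangency} if
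$$T_YW^u(O')+E^j_Y\ne T_YM .$$
When $j$ is the index of $O$, this is an ordinary tangency. Throughout the paper we put
$$k=q-p,\qquad J(O)=|\lambda_p(O)\cdots\lambda_{q+1}(O)| .$$

\begin{maintheorem}\label{B}
Let $p<q$. If $f\in\Diff^\infty(M)$ has a simple saddle $O$ of index $q$ with a homoclinic $p$-tangency and $J(O)<1$, then the conclusion of Theorem \ref{A} holds.
\end{maintheorem}

Two things are not claimed. First, $\Gamma$ and $\Lambda$ are new sets, which need not contain $P$ and $Q$. Under the stronger hypotheses of \cite{KS12}, one of the two tangent sets there is the continuation of the given basic set containing $Q$. See \cite{BD12,LT24} for obstructions to keeping the original saddles in a robust cycle. Second, we do not prove that the tangency is $C^1$-robust. Our argument rests on intersections of Cantor sets in a line, which cannot be $C^1$-stable \cite{Mo11}.

\subsection*{Outline of Proof of Theorem \ref{A}}
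Section \ref{S3} reduces Theorem \ref{A} to Theorem \ref{B}, for $f$ or for $f^{-1}$. In Section \ref{S4}, the return map near a homoclinic $p$-tangency is rescaled to a quadratic endomorphism of $\R^{k+1}$. One such endomorphism, together with the Newhouse theorem, gives any number of independent $p$-tangencies (Section \ref{S5}). Passing through them in turn realizes arbitrary compositions of these endomorphisms. The compositions approximate an explicit model with a robust cycle, a heterodimensional tangency and a homoclinic tangency (Section \ref{S6}). Unfolding the homoclinic tangency creates a thick basic set (Section \ref{S7}), and a gap lemma makes the heterodimensional tangency robust (Section \ref{S8}). The last two steps follow the strategy of \cite{KS12}.

\section{Local perturbations}\label{S2}

A \emph{perturbation} is an arbitrarily $C^\infty$ small one, and continuations keep their names. We use three standard facts.

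\smallskip\noindent\textbf{(P1) Corrections.}
Let $Y$ be a homoclinic or heteroclinic point of saddles. A \emph{transition} is an iterate of $f$ which takes a neighborhood of a point $Y^-\in W^u_\loc$ of the orbit of $Y$ to a neighborhood of a point $Y^+\in W^s_\loc$ of that orbit. Since $Y$ is isolated in the closure of its orbit, a perturbation supported near one point of the orbit replaces the transition by any $C^\infty$ close map. We call this a \emph{correction}.

Local invariant manifolds vary continuously, and so do the bundles along them that are defined by a gap between moduli of multipliers. Hence finitely many intersections or tangencies on distinct orbits, including $j$-tangencies to simple saddles, can be restored by affine corrections after a small change of $f$. In particular, we may assume in Theorem \ref{A} that $f$ is $C^\infty$. The new orbits constructed below avoid the places where the retained orbits are corrected, so we restore the latter without further comment.

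\smallskip\noindent\textbf{(P2) Linear charts.}
After a perturbation, a given saddle is simple and the logarithms of the distinct moduli of its multipliers are rationally independent. By Sternberg's theorem, its period map is a linear map $B$ in some $C^\infty$ chart. We take $B$ block diagonal with decreasing moduli, each block being a real number or a multiple of a plane rotation. Put $|B|=\diag(|\lambda_j|)$.

We may replace $B$ by a nearby matrix of the same shape and keep the transitions by corrections. Changing the angles by $O(1/m)$, we may therefore assume for large even $m$ that $B^m=R|B|^m$, where $R$ consists of any prescribed rotations in the blocks of size two.

For $Y^+\in W^s_\loc$ and $Z^-\in W^u_\loc$, the map $B^m$ sends $Y^++B^{-m}Z^-$ to $Z^-+B^mY^+$. So corrections by small translations \emph{join} the incoming orbit to the outgoing one. In coordinates centered at these two points, the passage is $B^m$ and the transitions have their original germs.

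\smallskip\noindent\textbf{(P3) Homoclinic relations.}
Suppose that $W^u(\Lambda)$ and $W^s(\Lambda')$ are tangent at $Y$, and that saddles $O$, $O'$ are homoclinically related to the basic sets $\Lambda$, $\Lambda'$ respectively. By the Inclination Lemma, a perturbation near $Y$ gives a tangency of $W^u(O)$ and $W^s(O')$ near $Y$. Non-degeneracy and type can be preserved.

\begin{lemma}\label{transfer}
Let $O_2\neq O_3$ be simple saddles of indices at least $j$ with $W^u(O_2)\cap W^s(O_3)\neq\emptyset$. If $Y\in W^u(O_1)\cap W^s(O_2)$ is a $j$-tangency, then some perturbation has a $j$-tangency in $W^u(O_1)\cap W^s(O_3)$ near $Y$.
\end{lemma}

\begin{proof}
Work in a linear chart at $O_2$, with $Y\in W^s_\loc(O_2)$ and $Z\in W^u_\loc(O_2)\cap W^s(O_3)$. Let $\theta\ne0$ be a covector vanishing on $T_YW^u(O_1)+E^j_Y$. Let $\Theta$ be a $j$-dimensional space of covectors vanishing on $E^j_Z$. By a correction, we may take $\Theta$ in general position.

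If $|\lambda_j|>|\lambda_{j+1}|$ at $O_2$, then $\Theta B^m$ tends to $\langle e_1^*,\dots,e_j^*\rangle$, which contains $\theta$. Otherwise $\{j,j+1\}$ is a block and $\theta\in\langle e_1^*,\dots,e_{j+1}^*\rangle$. The limit of $\Theta B^m$ is then spanned by $e_1^*,\dots,e_{j-1}^*$ and one covector of this block, and we choose $R$ in (P2) so that the limit contains $\theta$.

In both cases there are $\theta_m\in\Theta B^m$ tending to $\theta$. Join the orbits of $Y$ and $Z$, and correct the incoming transition so that the tangent space of $W^u(O_1)$ lies in $\ker\theta_m$.
\end{proof}

The next lemma is a version of an argument of Bonatti and Viana \cite{BV04}.

\begin{lemma}\label{real}
Let $O$ be a saddle in a nontrivial basic set. After a perturbation, this set contains a simple saddle with real multipliers whose Lyapunov exponents are arbitrarily close to those of $O$.
\end{lemma}

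\begin{proof}
Take a linear chart at $O$ and a homoclinic orbit in the basic set. Let $T$ be the derivative of its transition. After a correction, $T=L\Delta U$, where $L$, $U$ are block unipotent lower and upper triangular, and $\Delta$ is block diagonal with distinct singular values in each block of size two. By the polar decomposition, choose $R$ in (P2) so that $\Delta R$ is symmetric.

For large $m$, the basic set contains a periodic point which follows the homoclinic orbit once and has derivative $T_mR|B|^m$, with $T_m\to T$. Fix a block, of modulus $\beta$. In $z\beta^mI-T_mR|B|^m$, divide the columns of earlier blocks by the corresponding entries of $|B|^m$, and the other columns by $\beta^m$. The determinant tends to a nonzero monomial in $z$ times the characteristic polynomial of this block of $\Delta R$. That polynomial has nonzero real roots of distinct moduli, and the lemma follows.
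\end{proof}

\section{Normal forms and dissipative homoclinic tangencies}\label{S3}

Divide $\{1,\dots,d\}$ into consecutive \emph{blocks} of size at most two, so that $q$ ends a block. Call an invertible matrix $T$ \emph{degenerate} if there is a row vector $\theta\ne0$ supported in $[1,p]$ such that $\theta T$ is supported in $[q+1,d]$. We say that $T$ is in \emph{normal form} if
\begin{itemize}
\item its upper left $(p-1)\times(p-1)$ corner is invertible;
\item row $p$ is a multiple of $e^*_{q+1}$, and row $j+1$ is a multiple of $e_j^*$ for $p\le j\le q$.
\end{itemize}

\begin{lemma}\label{normal}
Let $T$ be degenerate. There are $T'$ arbitrarily close to $T$, a block rotation $R$, and invertible block lower and upper triangular matrices $C$, $C'$ with the same block diagonal part $C_0$, such that $CT'RC'^{-1}$ is in normal form. If $p$ ends a block then $R=I$. If all blocks have size one then $C_0=I$.
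\end{lemma}

\begin{proof}
We may add a multiple of a row or column to a row or column of a later block, conjugate inside a block, and change entries slightly at any moment. Multiplying $T$ on the left by a matrix near $I$, assume $\theta_p\ne0$. Row operations, and a conjugation if $\{p-1,p\}$ is a block, make row $p$ vanish in the first $q$ columns. Make the corner invertible and use it to clear the first $p-1$ columns below row $p$.

Say that we are at \emph{stage} $j$ if $j$ ends a block, rows $p+1,\dots,j$ have the required form, and all later rows vanish in the columns before $j$. If $p$ ends a block, we are at stage $p$. Otherwise $\{p,p+1\}$ is a block and only row operations have been used. Choose $R$ so that the entry $(p+1,p+1)$ vanishes. We may assume that the entry $(p+1,p)$ does not. Clearing below it and to its right gives stage $p+1$.

Suppose we are at stage $j<q$. In the rows of the next block, let $v$ be column $j$ and let $S$ be the diagonal block. We may assume that $v$ is cyclic for $S$. Adding multiples of column $j$ to the columns of the block, we make $S$ nilpotent. For a block of size two, we then pass to the basis $v,Sv$, in which $(v\,|\,S)=(I\,|\,0)$. Clearing below and to the right of the new pivots gives the next stage.

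At stage $q$, make the entry $(p,q+1)$ nonzero. Column operations and a conjugation in the block of $q+1$ clear the rest of row $p$. Finally make the entry $(q+1,q)$ nonzero and use column $q$ to clear the rest of row $q+1$.
\end{proof}

We apply the lemma as follows. Let $D=\diag(\sigma_j)$ depend on $m$, be positive and scalar on each block, and satisfy $\sigma_j/\sigma_{j+1}\to\infty$ whenever $j$ ends a block. Put
\begin{equation}\label{Cm}
C_m=C+D^{-1}(C'-C_0)D,\qquad C'_m=C'+D(C-C_0)D^{-1}.
\end{equation}
Then $C_m\to C$, $C_m'\to C'$ and $C_m'DC_m^{-1}=D$. Use $C_m$ and $C_m'$ as coordinate changes at the entrance and the exit of a passage $D$. The passage is unchanged, and after a correction the derivative of the transition is in normal form.

We also need the following known facts.

\begin{lemma}\label{nilp}
Let $V$ be a smooth vector field near $0\in\R^l$ with $V(0)=0$ and $DV(0)$ nilpotent. Some perturbation of $V$ has, in an arbitrarily small neighborhood of $0$, a hyperbolic saddle with a homoclinic loop if $l=2$, and a closed orbit of saddle type with a homoclinic tangency if $l=3$.
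\end{lemma}

\begin{proof}
Make the singularity a generic nilpotent one of codimension $l$ and unfold it generically. For $l=2$ the claim is part of the Bogdanov--Takens theorem \cite[\S8.4]{Ku04}. For $l=3$ the unfolding contains Shilnikov loops \cite{IR05}. These are homoclinic loops of a saddle-focus whose nonreal eigenvalues are nearer to the imaginary axis than the real one. Such a field is approximated by fields having, near the loop, a homoclinic tangency of a hyperbolic closed orbit \cite{OS87}.
\end{proof}

\begin{proposition}\label{reduce}
Let $f$ be a $C^\infty$ diffeomorphism as in Theorem \ref{A}. After a perturbation, the hypotheses of Theorem \ref{B} hold either for $f$ and $(p,q)$, or for $f^{-1}$ and $(d-q,d-p)$.
\end{proposition}

\begin{proof}
Take linear charts at $P$ and $Q$, with matrices $A$ and $B$. Then $J(P),J(Q)\ne1$. Let $X\in W^u(P)\cap W^s(Q)$, and let $Y$ be the given tangency, which is a $p$-tangency. If $J(Q)<1$, apply Lemma \ref{transfer} with $O_2=P$ and $O_1=O_3=Q$. If $J(P)>1$, do the same for $f^{-1}$. It remains to treat the case $J(P)<1<J(Q)$.

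\smallskip\noindent\textbf{(I) A periodic point with $k+2$ multipliers of modulus one.}
Take even $n,m\to\infty$ with $J(P)^nJ(Q)^m$ bounded away from $0$ and $\infty$. By (P2), assume $A^n=|A|^n$ and $B^m=|B|^m$. Joining the orbits of $X$ and $Y$ at both saddles gives a periodic point $S$ with derivative $T_YB^mT_XA^n$. Here $T_X$, $T_Y$ are the derivatives of the transitions, and $T_Y$ is degenerate.

After a correction, $T_X=L\Delta U$ with $\Delta$ diagonal and $L$, $U$ unipotent lower and upper triangular. The matrices $L_m=B^mLB^{-m}$ and $U_n=A^{-n}UA^n$ converge, and their limits commute with $|B|$ and $|A|$ respectively. The derivative at $S$ is conjugate to
$$(U_nT_YL_m\Delta)\,D,\qquad D=B^mA^n=\diag(\sigma_j).$$
The first factor tends to a degenerate matrix, and both $p$ and $q$ end blocks of $D$. By Lemma \ref{normal} and \eqref{Cm}, a correction of $T_Y$ makes the derivative conjugate to $\hat TD$, with $\hat T$ fixed and in normal form.

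Add $\kappa_j$ to the entry $(p,j)$ of $\hat T$ for $p\le j\le q$. Rows $p,\dots,q+1$ are supported in columns $p,\dots,q+1$, so the characteristic polynomial has the factor
$$z^{k+2}-\sum_{j=p}^{q}c_j\kappa_j\,\sigma_p\cdots\sigma_j\,z^{q+1-j}-c\,\sigma_p\cdots\sigma_{q+1},$$
with fixed nonzero $c_j$ and $c$. Of the other multipliers, $p-1$ tend to infinity and the rest tend to zero. Multiplying $A$ by a scalar $1+O(1/n)$ makes the constant term $\pm1$. Since $\sigma_j$ is non-increasing in $j$, $\sigma_p\to\infty$ and $\sigma_{q+1}\to0$, each product $\sigma_p\cdots\sigma_j$ with $j\le q$ tends to infinity. So all other coefficients can be prescribed with $\kappa_j\to0$. According to the sign of the constant term, we make the factor equal to
$$(z-1)^{l-1}(z^{k+3-l}-1),\qquad l=2\text{ or }3 .$$
Its root $1$ has multiplicity $l$. The other roots are simple and of modulus one. Fix such a diffeomorphism.

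\smallskip\noindent\textbf{(II) A homoclinic orbit near $S$.}
Let $x\in\R^l$ correspond to the multiplier $1$, and $y$ to the other multipliers. The formal Poincar\'e--Dulac normal form of the period map commutes with the semisimple part of the derivative. So it has the shape
$$(x,y)\mapsto(h(x),\,G(x)y)+O(|y|^2).$$
Here $G(x)$ is block diagonal. It has an expanding block of size $p-1$, a contracting block, and a real or complex scalar block for each remaining multiplier or conjugate pair. As $Dh(0)$ is unipotent, $h$ is formally the time-one map of a vector field $V$ with nilpotent linear part \cite{Ta74}. Realize all these series by smooth objects, and remove the flat remainder near $S$ by a perturbation. Then perturb $V$ by Lemma \ref{nilp}.

If $l=2$, let $O$ be the saddle and $Z$ a point of the loop. If $l=3$, let $Z$ be a point of tangency. In this case, rescale time slightly so that the period of the closed orbit is rational with a large denominator. A small time change near $Z$ then puts the forward and backward asymptotic phases of $Z$ on one periodic orbit $O$ of $h$.

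Multiply the scalar blocks of $G$ by constants near $1$ so that their multipliers along $O$ have modulus one. The exponents of $h$ near $0$ are small. Hence $\lambda_p(O)$ and $\lambda_{q+1}(O)$ are the two hyperbolic multipliers of $h$, and the $k$ multipliers between them have modulus one. The point $Z$ belongs to the strong stable and the strong unstable manifolds of $O$.

Let $H$ be the sum of the $y$-space and the tangent line to the loop, or the common tangent plane, at $Z$. It is a hyperplane. The derivative is block diagonal along $y=0$. So $H$ contains the space $E^{cs}_Z$ of vectors that do not grow exponentially in forward time, and the analogous space $E^{cu}_Z$ for backward time. Their dimensions are $d-p$ and $q$.

The two strong manifolds and these bundles along them vary continuously. We can thus keep this configuration by corrections while changing the multipliers of $O$ slightly. First make $|\lambda_p\lambda_{q+1}|\neq1$. If it is less than $1$, make $O$ simple with the $k$ neutral multipliers slightly outside the unit circle. Then $O$ has index $q$ and $J(O)<1$. Moreover $E^{cu}_Z=T_ZW^u(O)$ and $E^{cs}_Z=E^p_Z$, so $Z$ is a $p$-tangency. If $|\lambda_p\lambda_{q+1}|>1$, argue in the same way for $f^{-1}$.
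\end{proof}

\section{Rescaling of return maps}\label{S4}

For $b\in\R$ and an affine function $\ell$ on $\R^{k+1}$, put
$$F_{b,\ell}(x_0,\dots,x_k)=\bigl(x_1,\dots,x_k,\ bx_0^2+\ell(x)\bigr).$$
For $k=1$ this is the Mira map, which is known to occur in rescalings near homoclinic tangencies; see \cite{Tat01,GST08,GOT14}. The next proposition extends these rescalings.

\begin{proposition}\label{rescale}
Let $O$ be a simple saddle of index $q$ with $J(O)<1$ and with $N$ homoclinic $p$-tangencies on distinct orbits. If $N>1$, assume that its multipliers are real. Fix nonzero $b_1,\dots,b_N$, let $\ell=(\ell_1,\dots,\ell_N)$ range over a compact set, and put $F=F_{b_N,\ell_N}\circ\dots\circ F_{b_1,\ell_1}$.

Then any neighborhood of $f$ contains, for all large even $m$, diffeomorphisms $g_{m,\ell}$ depending continuously on $\ell$ with the following property. In suitable coordinates $(w,x,s)\in\R^{p-1}\times\R^{k+1}\times\R^{d-q}$, a return map $(w,x,s)\mapsto(\bar w,\bar x,\bar s)$ of $g_{m,\ell}$ is given by
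\begin{equation}\label{cross}
(w,\bar x,\bar s)=H_{m,\ell}(\bar w,x,s),\qquad H_{m,\ell}\to(0,F(x),0).
\end{equation}
The convergence is $C^\infty$ on compact sets and uniform in $\ell$.
\end{proposition}

\begin{proof}
Take a linear chart at $O$. The derivatives of the $N$ transitions are degenerate, after a rotation of the chart if $\{p,p+1\}$ is a block. Join the $N$ orbits cyclically by passages of length $m$, and put $D=|B|^m=\diag(\sigma_j)$.

By (P2), Lemma \ref{normal} and \eqref{Cm}, we may assume that each passage is $D$, and that each transition $T$ is a fixed germ with $T(0)=0$ and $DT(0)$ in normal form. For $N>1$, apply \eqref{Cm} to the matrix $C$ of the incoming transition and the matrix $C'$ of the outgoing one. This is allowed because $C_0=I$.

Describe a passage by the unstable coordinates $u\in\R^q$ of its end and the stable coordinates $s'$ of its beginning. Consecutive passages satisfy
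\begin{equation}\label{rel}
(D_u^{-1}\bar u,\ \bar s')=T(u,\ D_ss').
\end{equation}
Let $w'$ consist of the first $p-1$ components of $DT(0)(u,0)$. Then $(w',u_p,\dots,u_q)$ are linear coordinates on $\R^q$. By a fixed correction, assume that the coefficient $b^0$ of $u_q^2$ in the $p$th component $T_p$ is nonzero. Put
$$\rho=\rho_0=(\sigma_p\cdots\sigma_q)^{-1},\qquad \rho_{i+1}=\rho_i/\sigma_{q-i},$$
so that $\rho_0\gg\dots\gg\rho_k=\sigma_p\rho^2$. Rescale by
$$u_{q-i}=\rho_ix_i,\qquad w'=\rho w/m,\qquad s'=m\rho s .$$
Add $\rho^2\ell^0(x)$ to $T_p$, with $\ell^0$ affine. In the original variables this term has coefficients $O(1/\sigma_p)$, so it is a correction.

On compact sets we have $u=O(\rho)$ and $D_ss'=O(mJ(O)^m\rho^2)=o(\rho^2)$. All the coordinates $w',u_p,\dots,u_{q-1}$ are $o(\rho)$. Divide the first $p-1$ rows of \eqref{rel} by $\rho/m$, row $p$ by $\rho^2$, row $q-i$ by $\rho_{i+1}$ for $0\le i<k$, and the last $d-q$ rows by $m\rho$. We obtain
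\begin{gather*}
w=o(1),\qquad \bar s=o(1),\\
\bar x_i=c_ix_{i+1}+o(1)\quad(i<k),\qquad \bar x_k=b^0x_0^2+\ell^0(x)+o(1),
\end{gather*}
with fixed $c_i\ne0$. The remainders tend to zero with all their derivatives.

Finally multiply the unit of $x_i$ in the $t$th passage by $\delta_{t,i}$, where $t$ is taken modulo $N$. The constants $c_{t,i}$ and $b^0_t$ become $1$ and $b_t$ if
$$\delta_{t+1,i}=c_{t,i}\delta_{t,i+1},\qquad \delta_{t+1,k}=(b^0_t/b_t)\,\delta_{t,0}^2 .$$
These equations determine the signs recursively. For the numbers $\log|\delta_{t,i}|$ they are an affine fixed point equation. The $(k+1)$st power of its linear part is twice a permutation matrix, so it has a solution. We now choose the $\ell^0_t$ to obtain the $\ell_t$. The implicit function theorem gives \eqref{cross} for each step and for their composition.
\end{proof}

\begin{remark}\label{persist}
Near a hyperbolic periodic orbit of $F$, solve \eqref{cross} also for the expanding components of $x$. In adapted norms the result is a contraction, uniformly in $m$. Hence the orbit continues to a saddle of $g_{m,\ell}$. Of its multipliers, $p-1$ tend to infinity, $k+1$ tend to those of $F$, and the rest tend to zero. Its local invariant manifolds converge in $C^\infty$ to $\R^{p-1}\times W^u_\loc\times\{0\}$ and $\{0\}\times W^s_\loc\times\R^{d-q}$.

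Suppose that $F^n$ sends a point of one local unstable manifold to a local stable manifold $\{\Phi=0\}$. Eliminate the variables $w$ and $s$ along this orbit segment. The nearby connections of $g_{m,\ell}$ are then the zeros of a map $C^\infty$ close to $\Phi\circ F^n|_{W^u_\loc}$, and the tangencies are its singular zeros. So transverse connections persist. A non-degenerate tangency is the vanishing of a non-degenerate critical value, and this value converges uniformly in $\ell$.
\end{remark}

\section{Coexistence of many $p$-tangencies}\label{S5}

We use the Newhouse theorem \cite{N79,GTS93,PV94,R95} in the form stated in \cite[Proposition 1.1]{MT26}.

\begin{theorem}\label{newhouse}
Suppose that a saddle $O$ of $f\in\Diff^\infty(M)$ has a homoclinic tangency. Arbitrarily close to $f$ there is an open set of diffeomorphisms with a basic set $\Omega\not\ni O$, homoclinically related to $O$, such that $W^u(\Omega)$ and $W^s(\Omega)$ have a tangency for every element of this open set.
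\end{theorem}

To turn these tangencies into $p$-tangencies we use saddles with nonreal multipliers in every position. This idea comes from \cite{BDP03}.

\begin{proposition}\label{many}
Let $f$ be as in Theorem \ref{B}. For every $N$, some perturbation of $f$ has a simple saddle of index $q$ with real multipliers, with $J<1$, and with $N$ homoclinic $p$-tangencies on distinct orbits.
\end{proposition}

\begin{proof}
We apply Proposition \ref{rescale} with one tangency to the map $F$ whose orbits are the solutions of
\begin{equation}\label{rec}
x_{t+k+1}=x_t^2-2+\kappa(x_{t+k}-\tau).
\end{equation}
Here $\kappa>0$ is small and $\tau\in[2.1,3]$. For $\kappa=0$, a solution consists of $k+1$ interlaced orbits of $\phi(x)=x^2-2$, which we call \emph{strands}. Placing each strand at one of the fixed points $-1$, $2$ gives finitely many repelling periodic orbits. They persist for small $\kappa$.

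\smallskip\noindent\textbf{(I) Nonreal multipliers.}
At a fixed point $(x,\dots,x)$ of $F$, the multipliers solve $z^{k+1}-\kappa z^k=2x$. They are $z_0+\kappa/(k+1)+O(\kappa^2)$, where $z_0^{k+1}=2x$. Thus their moduli are ordered as the real parts of the $z_0$. For $x$ near $-1$, the conjugate pairs occupy the positions $(1,2),(3,4),\dots$. For $x$ near $2$, they occupy $(2,3),(4,5),\dots$. Every pair of consecutive positions occurs.

\smallskip\noindent\textbf{(II) Connections.}
A strand can pass from $2$ to $-1$ along $\dots,\sqrt3,1,-1,\dots$. This orbit avoids the critical point, so the connection is transverse and persists.

A strand passes from $-1$ to $2$ along $\dots,-\sqrt2,0,-2,2,\dots$. Suppose that it is at $0$ at time $t=0$, and that every other strand is constant or is a homoclinic orbit avoiding $0$. Let $y_n=x_{k+n(k+1)}$ be the neighboring strand for $\kappa=0$. The implicit function theorem solves all equations \eqref{rec} with $t\ne0$ for a nearby bounded sequence, in terms of $x_0$, $\kappa$ and $\tau$. Linearizing along $-2,2,2,\dots$ gives
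$$x_{k+1}=-2+\kappa\sum_{n\ge1}4^{-n}(y_n-\tau)+\kappa\,O(|x_0|+\kappa).$$
The remaining equation is therefore
$$x_0^2=\kappa\bigl(\tfrac23\tau-\xi+O(|x_0|+\kappa)\bigr),\qquad \xi=y_0-\sum_{n\ge1}4^{-n}y_n ,$$
with a smooth remainder.

For a constant neighbor, $\xi$ is $-2/3$ or $4/3$, and there are simple roots for all $\tau\in[2.1,3]$. Changing one strand at a time, we connect any two of our periodic orbits by a chain of transverse connections.

Now let the neighbor be a homoclinic orbit of $-1$ with $y_0=\sqrt3$, $y_1=1$ and $y_n=-1$ for $n\geq2$. Then $\xi=\sqrt3-1/6$, and $3\xi/2\in(2.1,3)$. So a quadratic tangency occurs, and its critical value changes sign, as $\tau$ crosses this interval.

Fix $\kappa$, then take $m$ large and $\tau$ suitable. By Remark \ref{persist}, we obtain homoclinically related saddles $Z_p,\dots,Z_{q-1}$, not necessarily distinct, of index $q$ and with $J<1$. The multipliers $\lambda_j(Z_j),\lambda_{j+1}(Z_j)$ form a nonreal pair, and there is a tangency between saddles related to the $Z_j$. By Lemma \ref{real} and (P3), we may assume that a related simple saddle $O$, with real multipliers and $J(O)<1$, has a homoclinic tangency.

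\smallskip\noindent\textbf{(III) Multiplication of tangencies.}
Pass to the open set of Theorem \ref{newhouse}. Suppose that $O$ already has finitely many homoclinic $p$-tangencies. A point of tangency of $\Omega$ lies outside the closures of their orbits, since $O\notin\Omega$. By (P3), turn it into a tangency of $W^u(O)$ and $W^s(Z_{q-1})$. This is a $q$-tangency.

Since $|\lambda_j(Z_j)|=|\lambda_{j+1}(Z_j)|$, a $(j+1)$-tangency in $W^s(Z_j)$ is also a $j$-tangency. Lemma \ref{transfer} transfers it to $W^s(Z_{j-1})$ if $j>p$, and to $W^s(O)$ if $j=p$. Doing this for $j=q-1,\dots,p$ gives a new homoclinic $p$-tangency of $O$, while the old ones are retained. Induction completes the proof.
\end{proof}

\section{Coexistence of robust cycles and tangencies}\label{S6}

Write points of $\R^{k+1}$ as $(z,y)\in\R\times\R^k$. Fix a non-degenerate quadratic form $\omega(y)$ such that $z^2+\omega(y)$ has the desired type.

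Take $\gamma\geq10$ large and disjoint closed intervals $I_0,I_1,I_2$ and $I_v$, $v\in\{\pm1\}^k$, of length $4/\gamma$ in $(-1,1)$, with $I_0$ centered at $0$. On each interval let $t=t(z)$ be the decreasing affine map onto $[-2,2]$. With $K_0=[-2,2]^k$, define
$$
G(z,y)=\begin{cases}
(t,\ \gamma^{-3}y)&\text{on }I_0\times K_0,\\
(t,\ \frac32y-\frac34v)&\text{on }I_v\times K_0,\\
(t^2+y_1,\ 1+t,\ y_2,\dots,y_k)&\text{on }I_1\times K_0,\\
(t^2+\omega(y),\ y)&\text{on }I_2\times K_0.
\end{cases}
$$
This map is an embedding on each box except the last. The use of compositions of simple maps to realize prescribed dynamics is due to Turaev; see \cite{Tu15,MT26}. The Lie algebra argument below is in the manner of \cite{AL92}.

\begin{lemma}\label{univ}
On these boxes, $G$ is a $C^\infty$ limit of compositions of maps $F_{b,\ell}$ with $b\ne0$.
\end{lemma}

\begin{proof}
Call a map \emph{attainable} if it is such a limit on compact subsets of its domain. Compositions and limits of attainable maps are attainable. In particular we may allow $b=0$, which gives the cyclic permutation of the coordinates. So we attain every map that replaces one coordinate $x_i$ by $bx_i^2$ plus an affine function. Hence all invertible affine maps are attainable.

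Consider the polynomial vector fields whose local flows, in both time directions, are attainable. By the product formulas for sums and commutators, they form a Lie algebra. It is invariant under linear conjugation and contains the affine fields. By Euler's scheme it contains $x_0^2\partial_0$. The linear conjugates of $x_0^a\partial_0$ span the homogeneous fields of degree $a$ for $a\ge2$, so the algebra contains all quadratic fields. Since $k\ge1$, the identities
\begin{gather*}
[x_0^2\partial_1,x_0x_1\partial_0]+[x_0^2\partial_1,x_1^2\partial_1]=x_0^3\partial_0,\\
[x_0^2\partial_0,x_0^a\partial_0]=(a-2)x_0^{a+1}\partial_0
\end{gather*}
show that it contains all polynomial fields. By polynomial approximation, the end of any compactly supported isotopy of $\R^{k+1}$ is attainable. By the disc theorem, so is any orientation preserving embedding of a finite disjoint union of boxes.

Let $\Phi'(z,y)=(z+\omega(y),y)$, and let the image of $\Phi'^{-1}G$ lie in $\{|z|<R\}$. Put $\psi(z)=R\,\phi^l(z^2+a)$, where $\phi(z)=z^2-2$ and $a$ is the smallest zero of $\phi^l$ with positive derivative. Then $\Psi(z,y)=(\psi(z),y)$ is attainable. The function $\psi$ has a non-degenerate minimum $\psi(0)=0$, from which it rises to $2R$ on both sides. For large $l$ it has as many further monotone branches onto $[-2R,2R]$ as we wish, with alternating orientations.

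On each box other than $I_2\times K_0$, lift $\Phi'^{-1}G$ through a separate branch of $\Psi$, chosen so that the lift $\Phi$ preserves orientation. On $I_2\times K_0$, put $\Phi(z,y)=(h(z),y)$, where $h$ is the increasing embedding into the central part with $\psi\circ h=t^2$. Then $\Phi$ is an orientation preserving embedding and $G=\Phi'\Psi\Phi$.
\end{proof}

\begin{proposition}\label{model}
Let $f$ be as in Theorem \ref{B}. Some perturbation of $f$ has a nontrivial basic set $\Lambda$ of index $q$ and a saddle $P'$ of index $p$ such that:
\begin{enumerate}[\rm(1)]
\item $W^u(P')$ contains a $p$-disk such that every $C^1$ close disk meets $W^s(\Lambda_g)$, for every $C^1$ close diffeomorphism $g$;
\item for a saddle $Q'\in\Lambda$, the manifolds $W^u(Q')$ and $W^s(P')$ have a transverse intersection and a non-degenerate tangency of the desired type;
\item $P'$ has a homoclinic tangency, and its multipliers satisfy $\lambda_p<-1$, $|\lambda_{p+1}|<\lambda_p^{-2}$ and, if $p>1$, $|\lambda_{p-1}|>\lambda_p^2$.
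\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_\mu$ be $G$ followed by the shear $(z,y)\mapsto(z+\mu_1+\mu_2y_1,y)$, with $\mu$ in a small disk. The shear is a composition of $k+1$ maps $F_{0,\ell}$ with $\ell$ continuous in $\mu$. By Lemma \ref{univ} and Propositions \ref{many} and \ref{rescale}, there is a continuous family of perturbations of $f$ whose return maps have the form \eqref{cross} with $H$ as close as we wish to $(0,G_\mu,0)$. We restrict $w$ and $s$ to unit balls.

The fixed point of $G_\mu$ in $I_0\times K_0$ continues to a saddle $P'$ whose multipliers satisfy (3). The inverse branches corresponding to the $I_v$ contract $[-3/2,3/2]\times K_0$ into its interior, with disjoint images. They give a basic set $\Lambda$ of index $q$, on which the return map is a full shift on $2^k$ symbols. Let $Q'$ be one of its fixed points. For $G_\mu$, the unstable manifold of $Q'$ contains $[-1,1]\times K_0$. This gives the transverse intersection in (2).

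For $G_\mu$, the unstable manifold of $P'$ contains $[-1,1]\times\{0\}$, and its local stable manifold is
$$z=\frac{\mu_1}{1+\gamma}+\frac{\mu_2y_1}{1+\gamma^4}.$$
Put $\nu_1=\gamma\mu_1/(1+\gamma)$ and $\nu_2=\gamma^4\mu_2/(1+\gamma^4)$. The connections to $P'$ through $I_1\times\{0\}$ and through $I_2\times K_0$ are the zeros of
$$t^2+\nu_1+\nu_2(1+t)\qquad\text{and}\qquad t^2+\omega(y)+\nu_1+\nu_2y_1 .$$
The pair of critical values is $(\nu_1+\nu_2,\nu_1)+O(|\nu|^2)$, which has nonzero degree around $\mu=0$. By Remark \ref{persist}, both critical values vanish for some member of our family. This proves (2) and (3).

Property (1) follows from the covering argument for blenders \cite{BD96,NP12}. Consider graphs $(y,s)=\chi(w,z)$ over $\{|w|\le1,\ |z|\le1\}$, with $|y_i|\le1$, $|s|\leq 1$ and Lipschitz constant at most $1/100$ in the maximum norm. Given such a graph, choose $v$ according to the signs of the $y_i$ at one of its points. Then $|\frac32y_i-\frac34v_i|\le0.8$ on the whole graph. The branch $I_v$ multiplies slopes by at most $3/(2\gamma)$, up to an arbitrarily small error. So the image contains a graph of the same kind.

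Repeating this, we find a point of the first graph whose forward returns all lie in the boxes of $\Lambda$. This point lies in $W^s(\Lambda)$. The argument survives $C^1$ small perturbations, and $W^u(P')$ contains a graph with $\chi$ close to $0$ in $C^1$.
\end{proof}

\section{Thin and thick basic sets}\label{S7}

In general our laminations do not have codimension one. Following the idea of \cite{PV94}, we measure distances between leaves in the weakest expanding direction.

Let $\Sigma$ be a Cantor subset of a basic set of index $i$. Assume that it is invariant under an iterate $G$ of the diffeomorphism and contains a periodic point. A \emph{box} is a chart onto the product of the unit balls of $\R^{i-1}$, $\R$, $\R^{d-i}$, with coordinates $(w,z,s)$.

A \emph{system of boxes} with constant $c>0$ assigns to each $x\in\Sigma$, in a locally constant way, a box $B(x)\ni x$. We require that $G$, from $B(x)$ to $B(Gx)$, be given by $(w,z,\bar s)=H_x(\bar w,\bar z,s)$, where $H_x$ is $\epsilon$-close in $C^2$ to a linear map $\diag(W_x,c_x,S_x)$ with
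$$c\le|c_x|\le1/2,\qquad \|W_x\|\le|c_x|/4,\qquad\|S_x\|\le1/4 .$$
Here $\epsilon$ is a small number depending only on $c$. The local stable manifold of $x$ is then a graph $(w,z)=\ell_x(s)$ over the whole $s$-ball.

A \emph{mark} of $x$ is a point $x'\in\Sigma$ such that $G^{-n}x'$ lies in the half-size box of $G^{-n}x$ for all $n\ge0$. Two marks \emph{differ by} $\eta\neq0$ if their difference $(w,z,s)$ has $z=\eta$ and $|w|\le|\eta|/2$.

\begin{lemma}\label{dist}
There are numbers $r_n(x)$ with $r_0=1$ and $c/2\le|r_{n+1}/r_n|\le2/3$ such that the following holds. Let two marks of $G^nx$ differ by $\eta$, and let $n$ be large in terms of a lower bound for $|\eta|$. Then the local stable manifolds of their $G^{-n}$-images are graphs in $B(x)$ whose difference $(w_0,z_0)$ satisfies, at every $s$,
$$|w_0|\le|z_0|,\qquad \frac12\le\frac{z_0}{\eta\,r_n(x)}\le2 .$$
\end{lemma}

\begin{proof}
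Take points of the two graphs with the same $s$. For large $n$, their orbits lie in $B(G^tx)$ for $0\le t\le n$ and end exponentially close to the marks. Their differences satisfy
$$(w_t,z_t,s_{t+1})=M_t(w_{t+1},z_{t+1},s_t),\qquad s_0=0,\quad|w_n|\le|z_n|,$$
where $M_t$ is an average of $DH_{G^tx}$. Also $z_n/\eta$ is close to $1$.

Forward induction gives $|s_t|\le\max(|w_t|,|z_t|)$ and shows that this maximum increases with $t$. Backward induction then gives $|w_t|\le|z_t|$ and $a_t:=z_t/z_{t+1}=c_{G^tx}+O(\epsilon)$. Hence $\hat w_t=w_t/z_t$ and $\hat s_t=s_t/z_t$ have norms at most $1$, and
\begin{equation}\label{slopes}
(a_t\hat w_t,\ a_t,\ \hat s_{t+1})=M_t(\hat w_{t+1},\ 1,\ a_t\hat s_t).
\end{equation}
The same holds for tangent vectors along the orbit of $x$ with $s_0=0$, $w_n=0$, $z_n=1$. Define $r_n(x)$ to be $z_0$ for this tangent solution.

Let $\partial$ denote the norm of the difference between corresponding quantities of the two solutions. Orbits which follow the same boxes are $O((2/3)^{\min(t,n-t)})$ close at time $t$. Therefore $\sum_t\partial M_t\le C\epsilon$. Subtracting the equations \eqref{slopes} gives
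\begin{align*}
\partial a_t&\le C\epsilon(\partial\hat w_{t+1}+\partial\hat s_t)+C\,\partial M_t,\\
\partial\hat w_t&\le\tfrac13\partial\hat w_{t+1}+C(\partial a_t+\epsilon\,\partial\hat s_t+\partial M_t),\\
\partial\hat s_{t+1}&\le\tfrac13\partial\hat s_t+C(\partial a_t+\epsilon\,\partial\hat w_{t+1}+\partial M_t),
\end{align*}
with $C$ depending only on $c$. Summing over $t$ yields $\sum_t\partial a_t=O(\epsilon)$. Thus $z_0/z_n=(1+O(\epsilon))r_n(x)$. Comparing the tangent solutions for $n$ and $n+1$ in the same way gives $r_{n+1}/r_n=c_{G^nx}+O(\epsilon)$.
\end{proof}

We call $\Sigma$ \emph{thin}, with constants $c,c'>0$, if it has a system of boxes with constant $c$ in which every $x$ has a mark that differs from $x$ by some $\eta$ with $|\eta|\ge c'$. We call $\Sigma$ \emph{$\delta$-thick} if it has a system of boxes with $c=1/2$ in which every $x$ has marks $x=x_0,\dots,x_L$ as follows: consecutive marks differ by numbers $\eta_j$ of one sign, with
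$$\delta/4\le|\eta_j|\le\delta,\qquad \textstyle\sum_j|\eta_j|\ge1/4 .$$
The sets constructed below satisfy the conditions on $H_x$ and on the marks with a uniform margin. So these conditions, and Lemma \ref{dist}, hold uniformly for all $C^2$ close diffeomorphisms.

\begin{lemma}\label{thin}
After a perturbation, any nontrivial basic set contains a thin set.
\end{lemma}

\begin{proof}
Let $i$ be the index. By Lemma \ref{real}, take a simple saddle $O$ in the set with real multipliers, and a homoclinic point $h\in W^u_\loc(O)$ in the set. After a correction, $h$ is not in the $(i-1)$-dimensional strong unstable manifold of $O$, and the leading principal minors of the transition are nonzero. The closure of the orbit of $h$ then has a dominated splitting $E^{uu}\oplus E^c\oplus E^s$, with $E^c$ one-dimensional and expanding. It extends to the maximal invariant set of a neighborhood.

For large $N$, let $\Sigma$ be the usual two-symbol horseshoe of $f^N$ in this neighborhood. One symbol stands for staying near $O$. The other stands for following the homoclinic orbit and passing $h$ at the middle time. Let $x^\flat$ be obtained from $x$ by changing the first future symbol. At that middle time, the two orbits lie in one local unstable manifold, near $O$ and near $h$. By continuity of strong unstable manifolds, $x^\flat\in W^u(x)\setminus W^{uu}(x)$. By domination and compactness, the chord joining the backward iterates of $x$ and $x^\flat$ shrinks and its direction tends to $E^c$, uniformly in $x$.

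Let $G$ be a high power of $f^N$. Small charts adapted to the splitting, centered at the points of a fine finite net, form a system of boxes. For a fixed large $j$, the point $G^{-j}((G^jx)^\flat)$ is the required mark of $x$. Compactness gives $c'$.
\end{proof}

The next lemma adapts the renormalization of \cite{PT93,PV94} to our definition of thickness.

\begin{lemma}\label{thick}
Let $P'$ satisfy Proposition \ref{model}{\rm(3)} and let $\delta>0$ be small. Some perturbation has a basic set $\Gamma$, homoclinically related to $P'$, which contains a $\delta$-thick set.
\end{lemma}

\begin{proof}
\textbf{(I) A Cantor set for $\phi(\zeta)=\zeta^2-2$.}
The substitution $\zeta=2\cos2\pi\vartheta$ turns $\phi$ into the doubling map. Let $K\subset\R/\mathbb Z$ consist of the numbers with no $l$ consecutive equal binary digits. It is a transitive subshift of finite type and contains no dyadic rational.

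With $e=1/(2^l-1)$, the complement of $K$ is the union of the open intervals of radius $e2^{-j}$ centered at the multiples of $2^{-j}$, $j\geq0$. Since $2^je$ modulo $1$ always lies in $[e,2/3]$, two such intervals of levels $j\le j'$ are either nested or at distance at least $(1/3-e)2^{-j'}$. So two gaps are separated by at least $(1/3-e)/(2e)$ times the length of the shorter one.

Take $l$ large. Then, for every $\vartheta\in K$ and small $\varrho$, one of the two intervals of length $\varrho/3$ with endpoint $\vartheta$ has no subinterval of length $\delta\varrho/4$ disjoint from $K$. On that side we can choose points of $K$ with consecutive distances in $[\delta\varrho/2,3\delta\varrho/4]$, spanning more than $0.3\varrho$. Fix $\varrho$ small. Then these points can be pulled back inside $K$ along any backward orbit of $\vartheta$ in $K$.

\smallskip\noindent\textbf{(II) The return map.}
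Put $\gamma=\lambda_p<-1$, and take a linear chart in which the period map is $\diag(A_w,\gamma,A_s)$. Let the homoclinic tangency leave from $(w^-,z^-,0)$ and arrive at $(0,0,s^+)$. After corrections, $z^-\ne0$ and the transition $(w^-+w,z^-+z,s')\mapsto(w',z',\bar s)$ can be solved as
$$(w,z',\bar s)=\bigl(O(z),\ bz^2+O(z^3),\ s^++O(z)\bigr)+O(|w'|+|s'|),\qquad b\neq0 .$$
For passages of length $n$ we have $w'=A_w^{-n}(w^-+\bar w)$, $z'=\gamma^{-n}(z^-+\bar z)$ and $s'=A_s^ns$. Thus $w'$ and $s'$ are $o(\gamma^{-2n})$. Correct $z'$ by the constant $\gamma^{-n}z^-+a/(b\gamma^{2n})$ and put $\zeta=b\gamma^nz$. Then
\begin{equation}\label{one}
w=o(1),\qquad\bar\zeta=a+\zeta^2(1+O(z))+o(1),\qquad\bar s=s^++o(1).
\end{equation}
The terms $o(1)$ are $C^2$ small for $\zeta=O(|\gamma|^{n/2})$. The variables $\bar w$ and $s$ may range over fixed balls, centered at $0$ and $s^+$, which contain $-w^-$ and $0$ in their interiors.

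Fix $a<-2$ very close to $-2$, and then take $n$ large. The orbits of \eqref{one} which shadow full orbits in $K$ generate a basic set $\Gamma$ of index $p$. The two balls and the $\vartheta$-intervals of radius $\varrho$ give a system of boxes with $c_x=\pm1/2$ and $W_x=S_x=0$. By (I), the resulting set is $\delta$-thick.

\smallskip\noindent\textbf{(III) The homoclinic relation.}
The local stable manifolds are graphs over the $s$-ball. So they cross $\{s=0\}\subset W^u(P')$ transversely.

A return lands in $W^s_\loc(P')$ when $\bar w=-w^-$ and $\bar\zeta=-bz^-\gamma^n$. Since $\gamma<0$, we can choose the parity of $n$ so that this value of $\bar\zeta$ is positive. Let $\beta$ be the positive fixed point of $\zeta^2+a$, and note that $a<-\beta$. Starting from $\bar\zeta$, apply the positive inverse branch of $a+\zeta^2(1+O(z))$ until we are very close to $\beta$. From then on apply the negative inverse branch forever.

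This backward orbit passes near $-\beta$, stays away from the critical point, and converges to the fixed point near $-1$. That point corresponds to $1/3\in K$. The inverse branches used have uniformly bounded derivatives, and all but a bounded number of them are uniform contractions. So the contraction principle gives a nearby backward orbit of \eqref{one} with the same terminal data. It lies in $W^u(\Gamma)\cap W^s(P')$, and a perturbation makes this intersection transverse.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{S8}

The last ingredient is a form of Newhouse's Gap Lemma \cite{N79}.

\begin{proposition}\label{gap}
Let $\Lambda$, $\Gamma$ be basic sets of $f$ with indices $q>p$. Suppose that $\Lambda$ contains a thin set $\Sigma^-$ for $f^{-1}$, with constants $c,c'$, and that $\Gamma$ contains a $\delta$-thick set $\Sigma^+$ with $\delta\le2^{-14}cc'$. If $W^u(\Lambda)$ and $W^s(\Gamma)$ have a non-degenerate tangency, then some perturbation of $f$ has a $C^2$-robust tangency between them, of the same type.
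\end{proposition}

\begin{proof}
\textbf{(I) The splitting function.}
By (P3), assume that the tangency is between $W^u(a_*)$ and $W^s(b_*)$ for periodic points $a_*\in\Sigma^-$, $b_*\in\Sigma^+$. Let $\theta$ be the common conormal along its orbit. After a generic correction which keeps the tangency, the direction of $\theta$ tends in forward time to the eigencovector of the weakest expanding multiplier of $b_*$. This covector is $O(\epsilon)$-close to $dz$. The same holds at $a_*$ in backward time. So we can choose the transition $T$ from $B(a_*)$ to $B(b_*)$ such that $|\theta_w|\le|\theta_z|/4$ at both ends. Normalize $\theta_z=1$ in $B(b_*)$, and let $A=|\theta_z|$ in $B(a_*)$.

Let $a\in\Sigma^-$, $b\in\Sigma^+$ be near $a_*$, $b_*$, and let $g$ be $C^2$ close to $f$. The local unstable leaf of $a$ is a graph $(\ell_a(u),u)$, $u\in\R^q$. Its image meets the local stable leaf of $b$ at the zeros of
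$$F_{a,b}(u)=(T^{w,z}-\ell_b\circ T^s)(\ell_a(u),u)\in\R^{p-1}\times\R .$$
We work in a small neighborhood of the original tangency. There the $w$-component of $F_{a,b}$ is a submersion. Parametrize its zero set by $k+1$ fixed linear coordinates. On this set, the $z$-component is a function $\varphi_{a,b}$ with a unique critical point, which is non-degenerate and of the given type. Let $\Delta(a,b)$ be the critical value. It is continuous in $a$, $b$ and $g$, and its zeros are tangencies.

Suppose that $F_{a,b}$ is changed by a map $E$. The zero set of the $w$-component moves by $O(\|E\|_{C^0})$, and $\theta\circ DF_{a,b}$ is small in our neighborhood. So $\varphi_{a,b}$ changes by $\theta(E)$ plus an arbitrarily small multiple of $\|E\|_{C^0}$. On a suitable product of balls, $\varphi_{a,b}$ is convex in one factor and concave in the other. Hence $\Delta$ is its minimax value, and the change of $\Delta$ lies between the infimum and the supremum of the change of $\varphi_{a,b}$.

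By Lemma \ref{dist}, passing between the pull-backs of two marks that differ by $\eta$ therefore changes $\Delta$ by a factor in $[1/4,4]$ times $-\eta r_n(b)$ for $\Sigma^+$, and times $\pm A\eta r_n(a)$ for $\Sigma^-$. The sign does not depend on the other label.

Put $c_1=cc'/32$. Given a small $t>0$, choose for $\Sigma^-$ the least $n$ with $4A|r_n(a)|\le t$. For $\Sigma^+$ choose $n$ with $16t\le|r_n(b)|\le64t$. We obtain:
\begin{enumerate}[(i)]
\item for each $a$ there is $a'$ such that, for all $b$, the difference $\Delta(a',b)-\Delta(a,b)$ has one sign and modulus in $[c_1t,t]$;
\item for each $b$ there are $b=b_0,\dots,b_L$ such that, for all $a$, the sequence $\Delta(a,b_j)$ is monotone, in a direction independent of $a$, with steps at most $256\delta t$ and total change at least $t$.
\end{enumerate}
Since $|r_n|$ is bounded below by a geometric sequence, the new points lie within $Ct^\alpha$ of the old ones. The constants $C,\alpha>0$ are uniform in $g$.

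\smallskip\noindent\textbf{(II) The nested construction.}
Say that $(a,\tilde a,b)$ is \emph{linked at scale} $t$ if
$$\Delta(a,b)\le0\le\Delta(\tilde a,b),\qquad\Delta(\tilde a,b)-\Delta(a,b)\le t .$$
Given such a triple, take the chain (ii) of $b$. Suppose that it increases $\Delta$; the other case is symmetric, with $\tilde a$ in place of $a$. Then $\Delta(a,b_0)\le0\le\Delta(a,b_L)$.

Apply (i) to $a$ with $t/2$. Rename the pair $a,a'$ as $a_-,a_+$ so that $\Delta(a_-,\cdot)<\Delta(a_+,\cdot)$. Let $j$ be the first index with $\Delta(a_+,b_j)\ge0$. If $j=0$, then $\Delta(a_-,b_j)\le\Delta(a,b_0)\le0$. If $j>0$, then
$$\Delta(a_-,b_j)<256\delta t-c_1t/2\le0 .$$
So $(a_-,a_+,b_j)$ is linked at scale $t/2$.

Iterate this step. The labels move by a total of $O(t^\alpha)$, so for small $t$ they stay near $a_*$ and $b_*$. Any limit pair is a zero of $\Delta$.

To start, take $b_*$, $a_*$ and the point $a_*'$ given by (i) with $t/2$. A correction translating $T$ in the $z$-direction by at most $t$ adds that constant to $\Delta$. Choose it so that this triple is linked at scale $t$ with strict inequalities. It is then linked for all $C^2$ close diffeomorphisms.
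\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Start with the perturbation given by Proposition \ref{model}. Apply Lemma \ref{thin} to $\Lambda$ and the inverse map, retaining both tangencies. This fixes $c$ and $c'$. Next apply Lemma \ref{thick} with $\delta\le2^{-14}cc'$, retaining the heterodimensional tangency. We take this perturbation so small that the thin set keeps its constants.

The set $\Gamma$ is homoclinically related to $P'$. By the Inclination Lemma and Proposition \ref{model}(1) and (2), $W^u(\Gamma)$ meets $W^s(\Lambda)$ in a $C^1$-robust way, and $W^u(\Lambda)$ meets $W^s(\Gamma)$ transversely. This is assertion (1) of Theorem \ref{A}.

By (P3), a further perturbation gives a non-degenerate tangency of the desired type between $W^u(\Lambda)$ and $W^s(\Gamma)$. Proposition \ref{gap} now gives assertion (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By (P1) we may assume that $f$ is $C^\infty$. Apply Proposition \ref{reduce} and then Theorem \ref{B}. The conclusion for $f^{-1}$ with indices $(d-q,d-p)$ is the same as the conclusion for $f$ with indices $(p,q)$, so the theorem follows in both cases.
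\end{proof}

\begin{thebibliography}{BDKLP}

\bibitem[AL92]{AL92} E. Anders\'en and L. Lempert, \emph{On the group of holomorphic automorphisms of $\mathbb C^n$}, Invent. Math. 110 (1992).

\bibitem[BDKLP]{BDKLP} P. G. Barrientos, L. J. D\'iaz, Y. Ki, C. Lizana and S. A. P\'erez, \emph{Robust heterodimensional cycles of co-index two via split blending machines}, preprint (2025).

\bibitem[BP20]{BP20} P. G. Barrientos and S. A. P\'erez, \emph{Robust heteroclinic tangencies}, Bull. Braz. Math. Soc. 51 (2020).

\bibitem[BR17]{BR17} P. G. Barrientos and A. Raibekas, \emph{Robust tangencies of large codimension}, Nonlinearity 30 (2017).

\bibitem[BD96]{BD96} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).

\bibitem[BD08]{BD08} C. Bonatti and L. J. D\'iaz, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu 7 (2008).

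\bibitem[BD12]{BD12} C. Bonatti and L. J. D\'iaz, \emph{Fragile cycles}, J. Differential Equations 252 (2012).

\bibitem[BDP03]{BDP03} C. Bonatti, L. J. D\'iaz and E. R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003).

\bibitem[BV04]{BV04} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem[DP23]{DP23} L. J. D\'iaz and S. A. P\'erez, \emph{Nontransverse heterodimensional cycles: stabilisation and robust tangencies}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[GOT14]{GOT14} S. V. Gonchenko, I. I. Ovsyannikov and J. C. Tatjer, \emph{Birth of discrete Lorenz attractors at the bifurcations of 3D maps with homoclinic tangencies to saddle points}, Regul. Chaotic Dyn. 19 (2014).

\bibitem[GST08]{GST08} S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, \emph{On dynamical properties of multidimensional diffeomorphisms from Newhouse regions I}, Nonlinearity 21 (2008).

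\bibitem[GTS93]{GTS93} S. V. Gonchenko, D. V. Turaev and L. P. Shilnikov, \emph{On the existence of Newhouse domains in a neighborhood of systems with a structurally unstable Poincar\'e homoclinic curve (the higher-dimensional case)}, Russian Acad. Sci. Dokl. Math. 47 (1993).

\bibitem[IR05]{IR05} S. Ib\'a\~nez and J. A. Rodr\'iguez, \emph{Shil'nikov configurations in any generic unfolding of the nilpotent singularity of codimension three on $\R^3$}, J. Differential Equations 208 (2005).

\bibitem[KS12]{KS12} S. Kiriki and T. Soma, \emph{$C^2$-robust heterodimensional tangencies}, Nonlinearity 25 (2012).

\bibitem[Ku04]{Ku04} Yu. A. Kuznetsov, \emph{Elements of applied bifurcation theory}, 3rd ed., Springer, 2004.

\bibitem[LLST]{LLST} D. Li, X. Li, K. Shinohara and D. Turaev, \emph{Robust heterodimensional dynamics in two-parameter unfoldings of homoclinic tangencies}, arXiv:2203.14075.

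\bibitem[LT24]{LT24} D. Li and D. Turaev, \emph{Persistence of heterodimensional cycles}, Invent. Math. 236 (2024).

\bibitem[MT26]{MT26} D. Mints and D. Turaev, \emph{High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561.

\bibitem[Mo11]{Mo11} C. G. Moreira, \emph{There are no $C^1$-stable intersections of regular Cantor sets}, Acta Math. 206 (2011).

\bibitem[NP12]{NP12} M. Nassiri and E. R. Pujals, \emph{Robust transitivity in Hamiltonian dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[N79]{N79} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES 50 (1979).

\bibitem[OS87]{OS87} I. M. Ovsyannikov and L. P. Shilnikov, \emph{On systems with a saddle-focus homoclinic curve}, Math. USSR Sb. 58 (1987).

\bibitem[PT93]{PT93} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

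\bibitem[PV94]{PV94} J. Palis and M. Viana, \emph{High dimension diffeomorphisms displaying infinitely many periodic attractors}, Ann. of Math. 140 (1994).

\bibitem[R95]{R95} N. Romero, \emph{Persistence of homoclinic tangencies in higher dimensions}, Ergodic Theory Dynam. Systems 15 (1995).

\bibitem[Ta74]{Ta74} F. Takens, \emph{Forced oscillations and bifurcations}, Comm. Math. Inst. Rijksuniv. Utrecht 3 (1974).

\bibitem[Tat01]{Tat01} J. C. Tatjer, \emph{Three-dimensional dissipative diffeomorphisms with homoclinic tangencies}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[Tu15]{Tu15} D. Turaev, \emph{Maps close to identity and universal maps in the Newhouse domain}, Comm. Math. Phys. 335 (2015).

\end{thebibliography}

\end{document}
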